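# Efficiency of Scale-Free Networks: Tolerance to the Worst Attack

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the global efficiency of a Barabási–Albert network can be lowered by an attacker who knows the whole graph and may remove any fraction $p$ of its $N$ nodes. Let $m\ge2$ be the number of links per new node, and put $\nu=\log(1/p)/\log\frac{m+1}{m-1}$ and $\sigma=\max(0,1-2\log m/\nu)$. We prove that the smallest attainable efficiency is $[\sigma\log\nu-J(\sigma)+o(1)]/\log N$, where $J$ is an explicit bounded function. The error vanishes when $N\to\infty$ and then $\nu\to\infty$, uniformly in $m$ and $p$. For small budgets it is optimal to remove the oldest nodes. For large budgets the minimum is attained by splitting the survivors into islands, all but one of the same size. For large $m$ the efficiency collapses at a surviving fraction $(4+o(1))\log m/m$, which fixes the constant in a theorem of Bollobás and Riordan.

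## 1 Introduction

A damaged network is useful only if its remaining nodes can still communicate along short paths. A test against one removal rule shows how much harm that rule does, but it gives no guarantee against a better one. A guarantee has to cover exponentially many sets of targets at once. The following results form the background of this paper.

1. Albert, Jeong and Barabási [1] observed that scale-free networks tolerate random failures and suffer badly from the loss of their hubs. Crucitti, Latora, Marchiori and Rapisarda [2] measured the effect with the *efficiency* [3], which remains meaningful for disconnected graphs. In their simulations of the Barabási–Albert (BA) model [4] with $N=5000$ and $m=2$, removing the 2% of nodes of highest degree halves the global efficiency. Other removal rules were compared numerically in Ref. [5].

2. Bollobás and Riordan proved that the intact BA graph has diameter about $\log N/\log\log N$ [6]. They also proved that removing the oldest nodes destroys its giant component at $p=(m-1)/(m+1)$ [7]; see also Ref. [8]. Eckhoff and Mörters [9] showed, for a related model, that this attack makes distances at least of order $\log N$. Van der Hofstad and Zhu [10] found the constant in the typical distance of intact graphs with degree exponent above 3.

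3. *Optimal* attacks have mostly been studied through the size of the largest component [11,12]. In a classical random graph with $mN$ links and large $m$, the best attack destroys the giant component when a fraction $(1+o(1))\log m/m$ of the nodes is left [13,14]. The closest result to ours is that of Bollobás and Riordan [15]. They proved that this fraction has the same order in the BA model (in a version with loops), without determining the constant.

We know of no earlier asymptotic formula for the efficiency left by an optimal attack. This paper makes three contributions.

- We find the minimum of the efficiency over all attacks, including the additive constant that accompanies $\log\nu$ (Theorem 1).
- We show that for every fixed $m\ge2$ and small $p$, no strategy improves asymptotically on removing the oldest nodes.
- We identify the constant factor of Ref. [15] as 4 (Theorem 2), and we give optimal attacks as this threshold is approached.

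Section 2 defines the worst-case efficiency. Section 3 collects the properties of the BA model that we need. Section 4 states and proves the theorems, and Section 5 concludes.

## 2 Efficiency of a Damaged Network

Let $G$ have $N$ nodes, and let $G[U]$ be the subgraph induced by a set $U$ of survivors. With distances $d_{ij}$ measured in $G[U]$ and $1/\infty=0$, put
$$W(U)=\sum_{i\ne j\in U}\frac1{d_{ij}},\qquad E_{\rm glob}(G[U])=\frac{W(U)}{|U|(|U|-1)} .$$
The sum $W$ increases with $U$. The *worst-case efficiency* is
$$E^*(p)=\min\{E_{\rm glob}(G[U]):\ |U|=N-\lfloor pN\rfloor\}.$$
We write $q=1-p$.

An example explains the form of the answer. Suppose that the survivors form separate islands holding shares $s_i$ of them, and that distances in island $i$ are close to $\log N/\log(\nu s_i)$. Then $E_{\rm glob}\log N$ is close to
$$\sum_i s_i^2\log(\nu s_i)=\sigma\log\nu-\sum_i\varphi(s_i),\qquad \varphi(s)=s^2\log\frac1s ,$$
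where $\sigma=\sum s_i^2$ is the fraction of connected pairs. For given $\sigma$, the attacker wants to maximize $\sum\varphi(s_i)$.

For $0<\sigma\le1$ define
$$w=\lfloor1/\sigma\rfloor,\qquad s=\frac{1+\sqrt{((w+1)\sigma-1)/w}}{w+1},\qquad J(\sigma)=w\varphi(s)+\varphi(1-ws),$$
and set $J(0)=0$. We call the vector $(s,\dots,s,1-ws)$ the *profile* of $\sigma$. Its entries sum to 1 and their squares sum to $\sigma$. The function $J$ is continuous on $[0,1]$, and $J(1/w)=(\log w)/w$.

**Lemma 1.** *If $u_1,\dots,u_n\ge0$ and $\sum u_i\le1$, then $\sum\varphi(u_i)\le J(\sum u_i^2)$.*

*Proof.* We use a three-point replacement, as in Ref. [16]. By adding many tiny entries and using the continuity of $J$, we may assume $\sum u_i=1$. Take a maximizer with the given length, sum and sum of squares.

Suppose it has entries $u_1>u_2\ge u_3>0$. For small $t>0$, replace them by the roots of $Q(z)=(z-u_1)(z-u_2)(z-u_3)+t$. These roots are positive and distinct, and they have the same sum and sum of squares. The derivative of $\sum\varphi$ in $t$ is $-\sum\varphi'(u_i)/Q'(u_i)$. This is minus a second divided difference of $\varphi'$, and it is positive because $\varphi'''<0$. We have a contradiction.

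Hence all positive entries except possibly the smallest are equal, and the maximizer is the profile. ∎

## 3 Scale-Free Networks

### 3.1 The BA model

We use the sequential version of the model [17]. Nodes 1 and 2 are joined by $m$ links. Each later node $k$ sends $m$ links, one after the other, to nodes $j<k$ chosen with probability proportional to their current degree. Parallel links count as cycles of length two.

Node $j$ has *birth time* $j/N$, and $G_a$ is the subgraph on the nodes born after time $a$. The total degree of a set $S$ is ${\rm vol}(S)$. "Whp" means with probability tending to one as $N\to\infty$ with all other parameters fixed, and $o_N(1)$ refers to the same limit. We rely on two known descriptions of $G$.

**Urn representation** ([17], Theorem 2.1 and Lemmas 3.1, 3.2). There is a random environment given which all links choose their targets independently. It determines i.i.d. variables $\xi_j$ with $m\xi_j\sim{\rm Gamma}(m,1)$. For fixed $a>0$, on an event $\Omega$ of environments with $\mathbb P(\Omega)\to1$, each link of $k$ goes to $j$ with probability
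$$(1+o_N(1))\frac{\xi_j}{2\sqrt{jk}},\qquad\text{uniformly in } aN<j<k\le N. \tag{1}$$

**Local limit** [17,18]. With birth times as marks, $G$ converges locally in probability to the following *Pólya point tree*.

- The root has a uniform birth time in $[0,1]$. Every other node has type $O$ or $Y$, according as it is older or younger than its parent.
- A node born at $x$ has $m$ older children, or $m-1$ if its type is $Y$. Their birth times are independent, with density $1/(2\sqrt{xy})$ on $0<y<x$.
- Independently, its younger children form a Poisson process of intensity $\Gamma/(2\sqrt{xy})$ on $x<y<1$. Here $\Gamma\sim{\rm Gamma}(m+1,1)$ for type $O$, and $\Gamma\sim{\rm Gamma}(m,1)$ otherwise.

The root has degree $k\ge m$ with probability $2m(m+1)/[k(k+1)(k+2)]$. This law has mean $2m$, so the degrees of $G$ are uniformly integrable.

### 3.2 Growth, expansion and sparsity

Put $\lambda=\log\frac{m+1}{m-1}$. Then $2\le m\lambda\le2.2$, $m\lambda=2+O(m^{-2})$ and $\tanh(\lambda/2)=1/m$. Restricted to birth times in $(b,1]$, the tree has mean offspring operator
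$$(T_bF)_\omega(x)=c_{\omega O}\int_b^x\frac{F_O(y)\,dy}{2\sqrt{xy}}+c_{\omega Y}\int_x^1\frac{F_Y(y)\,dy}{2\sqrt{xy}},$$
where $c_{OO}=c_{YY}=m$, $c_{OY}=m+1$ and $c_{YO}=m-1$. Operators of this kind underlie Refs. [7,8,10,19].

**Lemma 2.** *Let $\nu_b=\log(1/b)/\lambda$, $t=\log(1/x)/(2\nu_b)$ and*
$$F_O(x)=\frac{\cosh t-m^{-1}\sinh t}{\sqrt x},\qquad F_Y(x)=\frac{(1-m^{-1})\cosh t}{\sqrt x}.$$
*Then $T_bF=\nu_bF$, and $\frac12\le\sqrt x\,F_\omega(x)\le2$ on $[b,1]$.*

*Proof.* We have $0\le t\le\lambda/2$, which gives the bounds. The two integrals equal $\nu_bx^{-1/2}(m^{-1}\cosh t-\sinh t)$ and $\nu_bx^{-1/2}(1-m^{-1})\sinh t$. Substitution gives the identity. ∎

**Lemma 3.** *There is an absolute constant $\alpha>0$ such that, for fixed $m\ge2$ and $0<s\le\frac12$, whp:*

*(a) ${\rm vol}(S)\le5m\sqrt s\,N$ whenever $|S|\le sN$;*

*(b) at least $\alpha m|A|$ links leave every set $A$ with $sN\le|A|\le N/2$.*

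*Proof.* (a) Let $k_0=\lfloor m/\sqrt s\rfloor$. The nodes of degree above $k_0$ have total degree $2m(m+1)N/(k_0+2)+o(N)\le3m\sqrt sN+o(N)$. The other nodes of $S$ contribute at most $m\sqrt sN$.

(b) We adapt the argument of Mihail, Papadimitriou and Saberi [20]. Number the $M=m(N-1)$ links in order of creation. Fix $A$, and prescribe the set $X$ of the $x$ links leaving it. Let $Z$ and $Z'$ be the other links sent from $A$ and from its complement. Let $z_t,z'_t,x_t$ count the members of $Z,Z',X$ among the first $t$ links.

If the earlier links behave as prescribed and $t\in Z$, then $A$ has total degree $2(z_t-1)+x_t$ out of $2(t-1)$. Excluding the sender only lowers this ratio. So link $t$ stays in $A$ with probability at most $(z_t+x_t)/t$. The analogous bound holds for $Z'$. For $t\in X$ we have $(z_t+x_t)(z_t'+x_t)\ge tx_t$. The prescribed event therefore has probability at most
$$\frac{(|Z|+x)!\,(|Z'|+x)!}{M!\,x!}=\binom{|Z|+x}{x}\Big/\binom M{|Z|}.$$

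Sum over $|A|=uN$ and $x\le\alpha muN$. With $\mathcal H$ the binary entropy, the logarithm of the sum, divided by $N$, is at most
$$\mathcal H(u)+m\big[\mathcal H(\alpha u)+2u\mathcal H(\alpha)-(1-\alpha)\mathcal H(u)\big]+o_N(1).$$
For a small absolute $\alpha$, the bracket is at most $-\frac34\mathcal H(u)$ for all $u\le\frac12$. Since $m\ge2$, the sum is exponentially small. ∎

Call node $j$ *ordinary* if $j>N/D$, $\xi_j\le D$ and its degree is at most $D$. For large $D$, whp all but an arbitrarily small fraction of the nodes are ordinary.

**Lemma 4.** *Fix $m,D,a,\ell$ and $\delta>0$. There is $\varepsilon>0$ such that whp:*

*(a) only $o(N)$ links lie on cycles of $G_a$ of length at most $\ell$;*

*(b) every set of $k\le\varepsilon N$ ordinary nodes spans at most $(1+\delta)k$ links.*

*Proof.* By (1), the expected number of cycles of each fixed length on $\Omega$ is bounded, which gives (a). Again by (1), the probability that $\Omega$ holds and (b) fails at size $k$ is at most
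$$\binom Nk2^{mk}(D^2k/N)^{(1+\delta)k}\le\big[C(k/N)^\delta\big]^k,$$
with $C=C(m,D,\delta)$. For small $\varepsilon$, the sum over $k\le\varepsilon N$ tends to zero. ∎

We also need an exponential bound. Give weights $t_{jk}\in[0,\infty]$ to the pairs of nodes of $G_a$, and let $0\le z_j\le\sum_{k>j}(1-e^{-t_{jk}})/(2\sqrt{jk})$. Conditional independence, (1) and $\mathbb Ee^{-m\xi_jz}=(1+z)^{-m}$ give
$$\mathbb E\Big[1_\Omega\exp\Big(-\sum_{{\rm links}\ jk}t_{jk}\Big)\Big]\le\exp\Big(-(1-o_N(1))\,m\sum_j\log(1+z_j)\Big). \tag{2}$$

## 4 Worst-Case Efficiency in Scale-Free Networks

Throughout this section
$$\nu=\frac{\log(1/p)}{\log\frac{m+1}{m-1}},\qquad\sigma=\max\Big(0,\,1-\frac{2\log m}\nu\Big).$$

**Theorem 1.** *For every $\varepsilon>0$ there is $\nu_0$ such that, for all $m\ge2$ and $p\in(0,1)$ with $\nu\ge\nu_0$, whp*
$$\big|E^*(p)\log N-\sigma\log\nu+J(\sigma)\big|\le\varepsilon .$$

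For the case $m=2$ studied in Ref. [2], this gives $E^*(p)\log N=\log\log(1/p)-\log\log3+o(1)$ as $p\to0$.

**Theorem 2.** *There is an absolute constant $C$ such that the following holds for all large $m$.*

*(a) If $q\le\frac4m(\log m-C\log\log m)$, then whp $E^*(p)=0$.*

*(b) If $q\ge\frac4m(\log m+C\log\log m)$, then whp every attack leaves a component of at least $c_mN$ nodes, and $E^*(p)\ge c_m/\log N$, for some $c_m>0$.*

Sections 4.1 and 4.2 construct the attacks. Sections 4.3 to 4.5 prove that no attack does better. Below, $o(1)$ refers to the limit $\nu\to\infty$, taken after $N\to\infty$.

### 4.1 Removal of the oldest nodes

We use (1) to count the self-avoiding paths with $\ell$ links in $G_p$. Each link $jk$ contributes $(1+o_N(1))/(2\sqrt{jk})$. An interior node contributes a further factor $m(m-1)$, $m$ or $\mathbb E\xi^2=(m+1)/m$, according as it sends two, one or none of the links of the path. An end node contributes $m$ or 1.

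The product of the node factors equals $m$ times the product of the coefficients $c_{\omega\omega'}$ at the interior nodes. Lemma 2 holds for the corresponding Riemann sums up to a uniform factor $1+o_N(1)$. So the expected number of paths on $\Omega$ is at most $C_{m,p}N(\nu+o_N(1))^\ell$.

For $\nu>1$ and fixed $\varepsilon\in(0,1)$, whp at most $N^{2-\varepsilon/2}$ pairs are therefore within distance $(1-\varepsilon)\log N/\log\nu$. Hence
$$E^*(p)\log N\le\log\nu+o_N(1).$$
If $\nu\ge\log^2m$, then $(1-\sigma)\log\nu\le2\nu^{-1/2}\log\nu=o(1)$ and $J(\sigma)=o(1)$. This proves the upper bound of Theorem 1 in that range.

### 4.2 Separation into islands

**Lemma 5.** *Let $m$ be large, $\delta=1/\log m$ and $\log m\le\nu\le\log^2m$. Let $s_0,\dots,s_w\ge0$ have sum 1, with $w\le\log m+1$ and*
$$\nu\Big(1-\sum_{i\ge1}s_i^2\Big)\le2\log m-23\log\log m .$$
*Whp there is a disjoint union $U=U_0\cup\dots\cup U_w$ with $|U|\ge qN$ and $|U_i|\le(1+5\delta)s_iqN$, such that in $G[U]$:*

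*(a) every link lies inside some $U_i$ with $i\ge1$;*

*(b) the nodes of $U_i$ have degree at most $\Delta_i=\nu s_i+\nu^{2/3}$.*

*Proof.* We follow Frieze's method [13], which combines a weak second moment bound with concentration. Condition on a typical environment. At least half of the youngest $\delta^5N$ nodes have $|\xi_j-1|\le\delta^5$. From them form $w+1$ disjoint pools, each of size $n\ge\delta^6N/3$. Among these nodes, the probability (1) is $(1+O(\delta^5))/(2N)$.

Let $k_i=\lfloor(1+5\delta)s_iqN\rfloor$ and $k=\sum k_i$. Then $mk/(2N)=(1+O(\delta))\nu$ and $k/n=O(\delta^{-8}/m)$. A *selection* takes $k_i$ nodes from pool $i$, for every $i$. Its *forbidden pairs* are those that (a) does not allow to be linked. If one or two selections forbid $f$ pairs in total, these pairs are all unlinked with probability
$$\exp\big(-mf/(2N)+O(\delta^3k)\big). \tag{3}$$

Suppose two selections share $a_i$ nodes in pool $i$, and put $A=\sum_{i\ge0}a_i$. They share at most $\frac12A\,g(a)$ forbidden pairs, where $g(a)=A-\sum_{i\ge1}a_i^2/A$. The function $g$ increases in each variable, since $\partial_ig\ge(1-a_i/A)^2$. The shared pairs thus change the exponent in (3) by at most $\beta A$, where
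$$\beta=\frac{m}{4N}\,g(k_0,\dots,k_w)\le\log m-11\log\log m .$$
For two random selections, the $a_i$ are independent hypergeometric variables. Comparison with binomial variables gives $\mathbb Ee^{\beta A}\le\exp(k^2e^\beta/n)=e^{O(\delta^3k)}$. So the number $X_0$ of selections satisfying (a) obeys $\mathbb EX_0^2\le e^{O(\delta^3k)}(\mathbb EX_0)^2$.

Given (a) for one selection, the links remain independent. The degree of a selected node of pool $i$ within the selection is then a sum of independent indicators, with mean at most $\nu s_i+O(\sqrt\nu)$. It exceeds $\Delta_i$ with probability at most $e^{-c\nu^{1/3}}\le\delta/2$. Let $X\le X_0$ count the selections that satisfy (a) and have at most $\delta k$ nodes violating (b). Markov's inequality gives $\mathbb EX\ge\frac12\mathbb EX_0$. Hence $\mathbb P(X>0)\ge\frac14e^{-O(\delta^3k)}$.

Let $Z\le k$ be the largest size of a subset of a selection that satisfies (a) and (b). This property is hereditary, and it depends only on the links sent by the members of the subset. Thus $Z$ is a configuration function of independent variables. By Ref. [21], such a function satisfies
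$$\mathbb P(|Z-\mathbb EZ|\ge t)\le2\exp\Big(-\frac{t^2}{2\mathbb EZ+2t/3}\Big).$$
For $t=\delta k$ the bound is at most $2e^{-\delta^2k/3}$, which is smaller than $\mathbb P(X>0)$. Since $X>0$ implies $Z\ge(1-\delta)k$, we get $\mathbb EZ\ge(1-2\delta)k$. Whp, therefore, $Z\ge(1-3\delta)k\ge qN$. ∎

Taking $s_0=1$ gives a set with no links. Since $\nu=(1+O(q))mq/2$ in this range, Theorem 2(a) follows. Subsets of the same set settle Theorem 1 for $\nu<\log m$.

For $\log m\le\nu\le\log^2m$, take $s_0=0$ and let $(s_i)_{i\ge1}$ be the profile of
$$\sigma_1=\max\Big(\delta,\ 1-\frac{2\log m-23\log\log m}{\nu}\Big)=\sigma+o(1/\log\nu).$$
By (b), a node of $U_i$ has $O(N^{1-\varepsilon})$ nodes within distance $(1-\varepsilon)\log N/\log\Delta_i$. After discarding any surplus nodes, we obtain
$$E^*(p)\log N\le(1+O(\delta))\sum_is_i^2\log\Delta_i=\sigma_1\log\nu-J(\sigma_1)+o(1).$$
As $J$ is uniformly continuous, the upper bound of Theorem 1 is proved.

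### 4.3 Short paths after an arbitrary attack

The *cycle rank* of a graph is its number of links outside a spanning forest. Let ${\rm rk}_r(H)$ be the expected cycle rank of the open subgraph when each link of $H$ is open independently with probability $1/r$. We say that a set $P$ *has rate $r$ with margin $\gamma$* if at least one of the following holds:

(i) some $g:P\to[0,1]$ satisfies $\displaystyle 2\sum_{{\rm links}\ jk\subset P}g_jg_k-r\sum_jg_j^2-4\sum_jg_j\ge\gamma N$;

(ii) ${\rm rk}_r(G[P])\ge\gamma N$.

The next lemma turns either condition into a bound on distances. It draws on the relation between percolation and growth in trees [22], on counts of non-backtracking walks [23], and on the use of local sparsity in Refs. [14,24].

**Lemma 6.** *Fix $m,D,R$ and $\gamma>0$. Whp every set of ordinary nodes can be partitioned into islands, joined by at most $\gamma N$ links in total, with the following property. If an island $P$ has an integer rate $r\in[3,R]$ with margin $\gamma$, then at least $(1-\gamma)|P|^2$ ordered pairs of distinct nodes are within distance $\log N/\log(r-1)$ in $G[P]$.*

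*Proof.* Put $\rho=r-\frac12$, and let $\ell$ be a constant chosen in Step 2. Let $P$ be any set of ordinary nodes with rate $r$. Note that $|P|\ge\gamma N/D$. Delete the links on cycles of length at most $2\ell$. By Lemma 4(a), the margin stays above $\gamma/2$.

*Step 1: a branching subgraph.* We find a subgraph $H$ with at least $cN$ non-isolated nodes, in which every directed link has at least $cr^\ell$ non-backtracking continuations by $\ell$ further links. The constant $c>0$ depends only on $\gamma,D,R$.

In case (i), choose $g$ to maximize the left side, and let $H$ be induced by its support. This support has at least $\gamma N/(2D)$ nodes. At each of them, maximality gives $\sum_{k\sim j}g_k\ge rg_j+2$. If any one neighbour is omitted, the sum is still at least $rg_j+1$. So the sum of $g$ over the endpoints of the continuations is at least 1 after one step, and it grows by a factor of at least $r$ at each later step. There are therefore at least $r^{\ell-1}$ continuations.

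In case (ii), choose $H$ to maximize ${\rm rk}_r(H)-\frac{\gamma}{2D}e(H)$, where $e(H)$ counts links. The maximum is at least $\gamma N/4$, so $e(H)\ge\gamma N/4$. Deleting a link lowers ${\rm rk}_r$ by the probability that it lies on an open cycle. By maximality, this probability is at least $\gamma/(2D)$ for every link of $H$. An open cycle provides an open continuation in each direction, and a given continuation is open with probability $r^{-\ell}$. There are therefore at least $\gamma r^\ell/(2D)$ continuations.

*Step 2: growth to linear size.* Choose $\ell$ so that $B=\lceil2\rho^\ell\rceil$ satisfies $8\le B\le cr^\ell$. For each directed link of $H$ select $B$ continuations. As there are no short cycles, they form a tree with $B$ leaves.

Start from one such tree, and call its leaves generation 1. Process the leaves generation by generation. At a leaf $v$, consider the tree of the link by which $v$ was reached.

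- If this tree meets the graph built so far only at $v$, attach it. Its leaves join the next generation.
- Otherwise attach only one of its paths from $v$, up to the first node already present. If that node is an unprocessed leaf, it will not be processed.

The second outcome raises the cycle rank by one and wastes at most two leaves.

Let $n_t$ be the size of generation $t$, and suppose that the sizes have at least doubled so far. After generation $t$ is processed, the graph has at most $3B\ell n_t$ nodes. Apply Lemma 4(b) with $\delta=1/(24B\ell)$. As long as the graph has at most $\varepsilon N$ nodes, its cycle rank is at most $n_t/8+1$. Hence
$$n_{t+1}\ge B(n_t-n_t/4-2)\ge Bn_t/2\ge\rho^\ell n_t .$$
So every non-isolated node of $H$ has at least $\varepsilon N$ nodes within distance $\log N/\log\rho+\ell$. We take one $\varepsilon\le\min(c,\gamma^2/(3D))$ that works for all $r\le R$.

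*Step 3: the islands.* Starting from the given set, split a part in two whenever both pieces have at least $\varepsilon N$ nodes and fewer than $\gamma\varepsilon N$ links join them. There are at most $1/\varepsilon$ splits, so at most $\gamma N$ links are cut. In a final part $P$, any set of $\varepsilon N$ nodes reaches all but $\varepsilon N$ nodes within $\lceil D/(\gamma\varepsilon)\rceil$ steps.

If $P$ has rate $r$, apply this fact to the non-isolated nodes of $H$, and then to each of their balls from Step 2. At least $(|P|-\varepsilon N-1)^2\ge(1-\gamma)|P|^2$ pairs are within distance $\log N/\log\rho+O(1)\le\log N/\log(r-1)$. ∎

### 4.4 Tolerance to large attacks

An attacker cannot make all the islands small or sparse, because there are too few sets of survivors to choose from. The next lemma makes this precise. Let $h(y)=y\log(e/y)$, and note that $1-h(y)\ge\frac12(1-y)^2$ on $[0,1]$.

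**Lemma 7.** *Fix $m$, $a>0$ and $\kappa\le1$ with $d=m\kappa/2\ge3$. For small $\gamma>0$, whp the following holds for every set of $n=\lfloor\kappa N\rfloor$ nodes of $G_a$ and every partition of it into parts $P_i$ joined by at most $\gamma N$ links. Let $s_i=|P_i|/n$, let $\bar k_i$ be the mean degree of $G[P_i]$, and let $y_i=\min(1,\bar k_i/(ds_i))$. Then*
$$\sum_{i:\,s_i\ge1/d}s_i^2h(y_i)\ge1-(1+\kappa)\frac{2\log m+8}d. \tag{4}$$

*Proof.* Merge the parts with $s_i<1/d$ into classes of share below $2/d$, so that at most $d+1$ classes remain in all. The merged classes contribute at most $2/d$ to $\sum s_i^2h(y_i)$. It suffices to prove that $A=1-\sum s_i^2h(y_i)$, with the sum over all classes, is at most $(1+\kappa)(2\log m+6)/d$.

There are at most $(em)^nN^{O(1)}$ ways to choose the set, its classes and their numbers of internal links. Fix one choice. In (2), take $t_{jk}=\log(1/y_i)$ inside class $i$, $t_{jk}=\log d$ between classes, and $t_{jk}=0$ otherwise, with $0\cdot\infty=0$. Let $z_j=\sum_{k>j}(1-e^{-t_{jk}})/(2N)$. On the chosen event, up to terms $o(N)$,
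$$m\sum_jz_j-\sum_{\rm links}t_{jk}\ge\frac{dn}2A-\frac n2-\gamma N\log d .$$
The Cauchy–Schwarz inequality and $(1-y)^2\le2(1-h(y))$ give $\frac m2\sum z_j^2\le\frac\kappa2\cdot\frac{dn}2A$. Since $\log(1+z)\ge z-z^2/2$, for small $\gamma$ the event has probability at most $\exp[n-(1-\kappa/2)dnA/2]$ on $\Omega$. A union bound shows that whp $(1-\kappa/2)dA/2\le\log m+3$ for every choice that occurs. ∎

To prove the lower bound of Theorem 1, it suffices to consider sequences $(m,p)$ along which $\nu\to\infty$ and $p$ converges.

Put $\zeta=p/m$ and $\kappa=(1-\zeta)q$, so that $\zeta\log\nu=o(1)$. Choose $D$ so large that every set $U$ of survivors contains a set $U'$ of $\lfloor\kappa N\rfloor$ ordinary nodes. Take $R\ge\max(D,\nu)$ and a sufficiently small $\gamma\le\zeta$. Partition $U'$ by Lemma 6. If island $i$ has rate $r_i$, then
$$E_{\rm glob}(G[U])\log N\ge(1-O(\zeta))\sum_is_i^2\log(r_i-1), \tag{5}$$
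where islands with no rate are omitted. All the events used below hold simultaneously for every $U$.

**The case $p\to1$.** Here $d=(1+O(q))\nu$, and the right side of (4) is $1-2\log m/\nu-o(1/\log\nu)$. An island with $s_i\ge1/d$ and $\bar k_i\ge8$ satisfies (i) with $g=1$ and $r_i=\lfloor\bar k_i\rfloor-5$. Thus each island with $s_i\ge1/d$ contributes at least $s_i^2\log^+(ds_iy_i-7)$ to the sum in (5), where $\log^+z=\log\max(1,z)$.

We claim that, uniformly in $s,y\in[0,1]$ and with $u=s\sqrt{h(y)}$,
$$s^2\log^+(dsy-7)\ge u^2\log(du)-o(1)\,s . \tag{6}$$
If $s\le(\log d)^{-2}$ or $y\le d^{-1/2}$, then $u^2\log(du)\le o(1)s$, and (6) holds. Otherwise $dsy\to\infty$ and $\log(ds)\ge\frac34\log d$. It is then enough to check that
$$\tfrac34(1-h(y))\log d+\log y\ge-o(1).$$
If $h(y)\le\frac13$, the left side is nonnegative. If $h(y)>\frac13$, it is at least $\frac38(1-y)^2\log d-C(1-y)\ge-O(1/\log d)$. This proves (6).

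Sum (6) over the islands with $s_i\ge1/d$, and put $\sigma'=\sum u_i^2$. By Lemma 1, the sum in (5) is at least $\sigma'\log d-J(\sigma')-o(1)$. By (4), $\sigma'\ge\sigma-o(1/\log\nu)$. Since $J$ is bounded and uniformly continuous, the sum is at least $\sigma\log\nu-J(\sigma)-o(1)$, as required.

**Proof of Theorem 2(b).** By the monotonicity of $W$, we may take $q=\frac4m(\log m+C\log\log m)$. Then $d=2\log m+2C\log\log m+o(1)$. If every island with $s_i\ge1/d$ had $\bar k_i<8$, the left side of (4) would be at most $8\log(ed)/d$. This is impossible for large $C$. So some island of linear size has rate at least 3, and Lemma 6 gives both assertions. ∎

**The case $p\to p_0\in(0,1)$.** Here $m\to\infty$, and by (4) the largest island has share $1-O(\log m/m)$. We show that it has rate $(1-o(1))\nu$.

Let $g_j=\min(1,\sqrt{pN/j})$, so that $1/\sqrt{jk}\ge g_jg_k/(pN)$. For a fixed set $P$ of at least $qN/2$ nodes of $G_{1/D}$, put
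$$X=\sum_{{\rm links}\ jk\subset P}g_jg_k,\qquad S=\sum_{j\in P}g_j^2,\qquad\mu=\frac{mS^2}{4pN}\ge cmN,$$
where $c$ depends only on $p_0$. Apply (2) with $t_{jk}=\tau g_jg_k$ on $P$, where $\tau=m^{-1/3}$. This gives $\mathbb E[1_\Omega e^{-\tau X}]\le e^{-(1-O(\tau))\tau\mu}$. Hence $X\le(1-\sqrt\tau)\mu$ has probability at most $e^{-c\sqrt mN/2}$ on $\Omega$. This is small enough for a union bound over all $2^N$ sets.

For the largest island, $S\ge pN(\log(1/p)-o(1))$, because $S$ is smallest when $P$ consists of the youngest nodes. So $2X\ge(1-o(1))\nu S$, while $\sum g_j\le S/\sqrt p$. Condition (i) therefore holds with $r=(1-o(1))\nu$. Now (5) gives the lower bound $\log\nu-o(1)$.

### 4.5 Tolerance to small attacks

It remains to treat $p\to0$, with $m\ge2$ arbitrary. We show that one island contains almost all the nodes and satisfies (ii). Fix $0<\eta\le1/25$ and put
$$L=\log\frac1p,\qquad b=p^{1-10\eta},\qquad b'=p^{1-11\eta},\qquad r=\lfloor(1-10.5\eta)\nu\rfloor .$$
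For small $p$,
$$1+\frac\eta4\le\frac{\nu_b}r\le2,\qquad\frac{\nu_{b'}}r\le1-\frac\eta4,\qquad2\le\frac{mL}r\le4 .$$
In this subsection the constants $c,C>0$ depend only on $\eta$.

**Percolation on the tree.** Keep the nodes born after $b$, and open each link with probability $1/r$. Let $\theta_\omega(x)$ be the probability that a node of type $\omega$ born at $x$ has an infinite open line of descent. Let $K$ be the number of infinite open branches at the root, with $K=0$ if the root is not kept. We prove that
$$\mathbb P(K\ge3)\ge cb,\qquad\mathbb E[K(K-1)]\le Cb'L. \tag{7}$$

Suppose the children of a node are marked independently, with probabilities depending on type and birth time. The number $Z$ of marked children is the sum of a binomial variable and an independent mixed Poisson variable. Since $\mathbb E\Gamma^2\le\frac32(\mathbb E\Gamma)^2$,
$$\mathbb E[Z(Z-1)]\le\tfrac32(\mathbb EZ)^2. \tag{8}$$

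Let $\vartheta=\frac\eta{24}\sqrt b\,F\le\frac\eta{12}$, with $F$ from Lemma 2. Mark each open child with probability $\vartheta$ evaluated at that child. Then $\mathbb EZ=(\nu_b/r)\vartheta$, and (8) gives
$$\mathbb P(Z\ge1)\ge\mathbb EZ-\tfrac34(\mathbb EZ)^2\ge\vartheta(1+\eta/4-3\vartheta)\ge\vartheta .$$
Induction on the number of generations shows that $\theta\ge\vartheta$.

With probability at least $b/2$, the root is born in $(b,2b)$ and has $\Gamma\ge m/2$. Given these data, the number of its infinite branches through younger children is Poisson, with mean at least $cmL/r\ge c$. This proves the first part of (7).

For the second part, start from a node born at $x>b'$, and follow only the open lines that stay above $b'$. By Lemma 2 with $b'$ in place of $b$, the expected sum of $y^{-1/2}$ over the birth times $y$ in generation $t$ is at most $4(1-\eta/4)^tx^{-1/2}$. These lines therefore die out, and an infinite line must pass below $b'$.

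A node born at $y>b'$ has on average at most $(m/r)\sqrt{b'/y}$ open children born before $b'$. Summing over generations gives $\theta_\omega(x)\le C\sqrt{b'/x}$. This bound is trivial for $x\le b'$. For a root born at $x$, the mean of $K$ is thus at most $C(mL/r)\sqrt{b'/x}$. Applying (8) and integrating over $x\in(b,1]$ completes the proof of (7).

**Cycles in the finite graph.** Let $K_j$ count the links at $j$ that begin an open self-avoiding path of $\ell$ links in $G_b$. By local convergence and uniform integrability, averages of functions of $K_j$ with at most linear growth converge to the corresponding expectations for $K$, as $N\to\infty$ and then $\ell\to\infty$.

We use the counting argument of Burton and Keane [25]. Take a spanning forest of the open graph, and cut every other open link into two pendant ends of weight 1. Give each node weight $1/\ell$. A node with $K_j\ge3$ has three branches of weight at least 1. In a forest, the number of such nodes is at most the total weight. Here the total weight is at most twice the cycle rank plus $N/\ell$. So (7) gives, whp, ${\rm rk}_r(G_b)\ge cbN$.

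Deleting a set $S$ lowers the cycle rank by at most the number of links at $S$ that lie on open cycles. By Lemma 4(a), for any integer $M\ge1$ this number is at most
$$\sum_{j\in S}K_j+o(N)\le M|S|+\sum_jK_j1_{\{K_j>M\}}+o(N).$$
Also $\mathbb E[K1_{\{K>M\}}]\le\mathbb E[K(K-1)]/M$. Hence, for fixed $M$, whp every set $S$ satisfies
$${\rm rk}_r(G_b-S)\ge cbN-M|S|-Cb'LN/M. \tag{9}$$
Since open lines above $b'$ die out, the same count of links on open cycles gives ${\rm rk}_r(G_{b'})=o(N)$.

**The main island.** The complement $S_0$ of $U'$ has at most $2pN$ nodes. By Lemma 3(a), at most $8m\sqrt pN$ links leave any union of islands. By Lemma 3(b), such a union or its complement has at most $C\sqrt pN$ nodes. Adding the islands one at a time, we see that one island $P$ contains all but $C\sqrt pN$ nodes.

Let $T$ be the union of the other islands. It spans at most $m|T|$ links, so ${\rm vol}(T)\le Cm\sqrt pN$. We show that $T$ contains few old nodes.

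Put $\tau=(p/b')^{1/4}$, and note that $\sqrt{b'}\le\tau^2$. Call a degree *high* if it is at least $\tau m/\sqrt{b'}$. By the volume bound, $T$ has at most $Cb'\tau N$ nodes of high degree.

Now consider a root born before $b'$. We have $\mathbb P(\Gamma<4\tau m)\le4\tau m\,\mathbb E\Gamma^{-1}\le8\tau$. If $\Gamma\ge4\tau m$, its number of younger children is Poisson with mean at least $2\tau m/\sqrt{b'}$. By Chebyshev's inequality, its degree then fails to be high with probability at most $\tau$. So whp at most $10b'\tau N$ nodes of $G$ are born before $b'$ without having high degree.

Let $S$ consist of $S_0$ and the nodes of $T$ outside $G_{b'}$. Then $|S|\le2pN+Cb'\tau N\le Cbp^{7\eta/4}N$. With $M=\lceil p^{-3\eta/2}\rceil$, (9) gives
$${\rm rk}_r(G_b-S)\ge bN\big(c-Cp^{\eta/4}-CLp^{\eta/2}\big)\ge cbN/2 .$$
The graph $G_b-S$ consists of a subgraph of $G[P]$, a disjoint subgraph of $G_{b'}$, and at most $\gamma N$ further links. Therefore ${\rm rk}_r(G[P])\ge cbN/2-\gamma N-o(N)$. For small $\gamma$, the island $P$ satisfies (ii).

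The share of $P$ is at least $1-C\sqrt p$. By (4), it is also at least $1-C\log m/m$, a bound that is trivial for bounded $m$. Since $\log\nu\le\log m+\log L$, the share is $1-o(1/\log\nu)$. Now (5) gives
$$E^*(p)\log N\ge\log\nu+\log(1-10.5\eta)-o(1).$$
As $\eta$ is arbitrary, the proof of Theorem 1 is complete. ∎

## 5 Conclusions

We have determined the global efficiency of a BA network after the most damaging removal of a given fraction of its nodes. The lower bound covers every strategy, including adaptive ones and those with unlimited computing power.

The result has three regimes. For $\nu\ge\log^2m$, the worst-case efficiency is $(\log\nu+o(1))/\log N$, and the order of arrival of the nodes is all that an attacker needs to know. For $\nu$ of order $\log m$ and above $2\log m$, the attacker can disconnect a fraction $2\log m/\nu$ of the pairs. At $\nu=\frac{2w}{w-1}\log m$ the optimum is attained by $w$ equal islands. Finally, near $\nu=2\log m$ the efficiency vanishes. For large $m$ this happens with asymptotically four times as many survivors as in a classical random graph with the same number of links.

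Theorem 1 is asymptotic in $\nu$, and it does not give the exact curve when both $m$ and $p$ are fixed. The attack of Section 4.2 is shown to exist, but we have no efficient algorithm for finding it. We have not treated the local efficiency or the clustered Klemm–Eguíluz networks, both of which were also simulated in Ref. [2].
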